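\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFi}{\mathsf{ZF}_{-\mathsf{inf}}^{+}}
\newcommand{\ZFf}{\mathsf{ZF}_{\mathsf{fin}}^{+}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{A short escape from Tennenbaum's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pakhomov's theorem that set theory without the axiom of infinity is definitionally equivalent to a theory all of whose consistent c.e.\ extensions have computable models. The proof uses neither transfinite recursion nor a priority construction, and the new signature consists of one binary predicate.
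\end{abstract}

\maketitle

\section{Introduction}

By Tennenbaum's theorem \cite{Ten59}, the standard model is the only model of Peano arithmetic $\PA$ that has a computable copy. Pakhomov \cite{Pak22} discovered that this depends on the signature. He found a theory $T_0$, definitionally equivalent to the set theory $\ZFi$, such that every consistent c.e.\ extension of $T_0$ has a computable model. It follows that, after a change of primitive notions, $\PA$ has a computable non-standard model and $\ZF$ has a computable model.

Pakhomov defines a generic ternary predicate by transfinite recursion. He then copies a Henkin model by a finite injury construction, in which wrongly guessed elements are given new roles with the help of genericity. Maia \cite{Mai26} recast this argument as a statement about $0'$-computable models and developed it into a general theorem on strong jump inversion. Using predicates of growing arity, he extended the result to $\PA$ with all true $\Pi_n$-sentences. In the opposite direction, Lutz and Walsh \cite{LW23} found a consistent c.e.\ theory for which no change of primitive notions yields a computable model.

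In this paper we prove Pakhomov's theorem (Corollary~\ref{equivalence} and Theorem~\ref{main}) with a different predicate, for which the computable model can be written down directly. We turn a graph $G$ into a graph $G^*$ by representing each arrow by a new vertex and hiding it among infinitely many labelled decoys. If $G$ is $0'$-computable, then $G^*$ has a computable copy, because a computable injection can leave out one value or none according to the limit of a sequence of guesses. If $G$ is the universe of sets, then the Schr\"oder--Bernstein argument moves $G^*$ back onto the universe, and membership is definable from the resulting relation. Each pair of vertices is treated on its own, so there are no requirements to injure.

Both ingredients have precedents. The graph $G^*$ is a variant of Marker's extensions \cite{Mar89}, which Goncharov and Khoussainov \cite{GK04} used to lower the complexity of a structure by a jump. It is also an instance of coding a relation by a pair of structures \cite{AK90,GHK05}. The use of Schr\"oder--Bernstein to pass from bi-interpretability to definitional equivalence is due to Friedman and Visser \cite{FV14}, and Lemmas~\ref{bijection} and~\ref{adequate} carry out their argument in a special case. Our contribution is the observation that these two ideas suffice for the theorem, together with a graph that makes both steps short. We prove all that we need of them.

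The proof is complete at the end of Section~\ref{models}. Section~\ref{ternary} is independent of it and gives a short argument for Pakhomov's own predicate, so that the theorem is also covered in its literal form. In Section~\ref{conclusions} we derive the consequences for $\PA$ and $\ZF$, and obtain Maia's extension with a binary predicate for every $n$.

\section{Preliminaries}

Theories are first-order with equality, and definitions have no parameters. An extension of a theory has the same signature, unless it is called definitional. A \emph{graph} is a structure with one binary relation, whose pairs we call \emph{arrows}; loops are allowed.

\begin{definition}
A structure in a finite relational signature is \emph{$A$-computable} if its domain is an $A$-computable subset of $\N$ and its relations are $A$-computable. An infinite domain can be listed in increasing order and thus replaced by $\N$.
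\end{definition}

\begin{definition}
A theory $U'$ in a signature containing that of $U$ is a \emph{definitional extension} of $U$ if the two theories prove the same sentences of the smaller signature and each new symbol is $U'$-provably definable in the smaller signature. Theories with disjoint signatures are \emph{definitionally equivalent} if they have a common definitional extension.
\end{definition}

\begin{definition}
The theory $\ZFi$ results from $\ZF$ by replacing the axiom of infinity with the statement that each set is a subset of a transitive set. Adding the negation of the axiom of infinity gives $\ZFf$.
\end{definition}

Kaye and Wong \cite{KW07} proved that $\ZFf$ is definitionally equivalent to $\PA$; this is needed only in Section~\ref{conclusions}. We use Shoenfield's limit lemma \cite{Sho59}: every $A'$-computable relation is the pointwise limit of a uniformly $A$-computable sequence of relations. We also use the classical effective form of the completeness theorem, cf.\ \cite[\S72]{Kle52}.

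\begin{lemma}\label{completeness}
Let $U$ be a consistent theory in a finite relational signature that is c.e.\ in $A$ and has no finite models. Then $U$ has an $A'$-computable model with domain~$\N$.
\end{lemma}

\begin{proof}
Add Henkin constants and axioms. Then go through all sentences, adding each one that is consistent with what we have so far. The oracle $A'$ decides these consistency questions, so it computes the resulting complete theory. Take the Henkin model, with each element represented by its first constant.
\end{proof}

\section{A binary substitute for membership}\label{substitute}

In this section we define $T_0$ and show that it is definitionally equivalent to $\ZFi$.

\begin{definition}
Let $G=(X,E)$ be a graph. The graph $G^*$ has four kinds of vertices, where $x,y,u$ range over $X$:
\begin{enumerate}[label=(\arabic*),start=0]
\item \emph{points} $\dot x=\langle 0,x\rangle$;
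\item \emph{labels} $\bar x=\langle 1,x\rangle$;
\item \emph{links} $\langle 2,x,y\rangle$, present only when $E(x,y)$ holds;
\item \emph{decoys} $\langle 3,x,y,u\rangle$.
\end{enumerate}
Its arrows are
\[
\dot x\to\dot x,\qquad \bar x\to\dot x,\qquad
\dot x\to\langle 2,x,y\rangle\to\dot y,\qquad
\dot x\to\langle 3,x,y,u\rangle\to\dot y,\qquad
\bar u\to\langle 3,x,y,u\rangle .
\]
\end{definition}

So a link from $\dot x$ to $\dot y$ looks like a decoy that has no label.

\begin{lemma}\label{reading}
There are formulas, independent of $G$, that define in $G^*$ the set of points, the relation $\{(\dot x,\dot y): E(x,y)\}$, and, for each $k\le 3$, the relation that holds between a vertex $\langle k,x_1,\dots,x_m\rangle$ and the points $\dot x_1,\dots,\dot x_m$.
\end{lemma}

\begin{proof}
The points are the vertices with loops, and the labels are the vertices that receive no arrow. Among the other vertices, the decoys are those that receive an arrow from a label. A label $\bar x$ sends an arrow to exactly one point, namely $\dot x$. A link $\langle 2,x,y\rangle$ or a decoy $\langle 3,x,y,u\rangle$ receives an arrow from exactly one point, $\dot x$, and sends an arrow to exactly one point, $\dot y$. The decoy also receives an arrow from exactly one label, $\bar u$, which determines $\dot u$. Finally, $E(x,y)$ holds iff $\dot x\to z\to\dot y$ for some link $z$.
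\end{proof}

Now let $E(x,y)$ be a formula of set theory; the case needed for Theorem~\ref{main} is $x\in y$. We work in $\ZFi$ and code tuples by iterated ordered pairs. The definition above gives a class-size graph $(V,E)^*$, to which the proof of Lemma~\ref{reading} applies verbatim. Let $V^*\subseteq V$ be its class of vertices.

\begin{lemma}\label{bijection}
Provably in $\ZFi$, there is a definable bijection $b\colon V\to V^*$.
\end{lemma}

\begin{proof}
The map $i(x)=\dot x$ is an injection of $V$ into $V^*$. Let $C$ be the class of all sets $i^n(w)$, where $w\notin V^*$ and $n\ge0$ is a finite ordinal. Then $i$ maps $C$ bijectively onto $C\cap V^*$, and $V\setminus C=V^*\setminus C$. Put $b(x)=i(x)$ for $x\in C$ and $b(x)=x$ otherwise.
\end{proof}

Let $E^\sharp(x,y)$ be the formula saying that $(V,E)^*$ has an arrow from $b(x)$ to $b(y)$. In any model $M$ of $\ZFi$, a coded tuple determines, and is determined by, its entries. Hence $b$ yields an isomorphism
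\begin{equation}\label{iso}
\bigl(M,(E^\sharp)^M\bigr)\;\cong\;\bigl(M,E^M\bigr)^*.
\end{equation}
Call $E$ \emph{adequate} if $\ZFi$ proves $x\in y$ equivalent to a formula built from $E$ and equality alone. Trivially, $\in$ itself is adequate.

\begin{lemma}\label{adequate}
If $E$ is adequate, then so is $E^\sharp$.
\end{lemma}

\begin{proof}
We reason in $\ZFi$, and ``definable'' will mean definable from $E^\sharp$ and equality. Put $j(x)=b^{-1}(\dot x)$. Since $b$ is an isomorphism from $(V,E^\sharp)$ onto $(V,E)^*$, Lemma~\ref{reading} shows that the range $P$ of $j$, the image of $E$ under $j$, and the relations
\[
K_k=\{(z,j(x_1),\dots,j(x_m)) : b(z)=\langle k,x_1,\dots,x_m\rangle\}\qquad(k\le3)
\]
are definable. As $E$ is adequate, the image $\in'$ of $\in$ under $j$ is definable too.

The map $j$ is an isomorphism from $(V,\in)$ onto $(P,\in')$. So if we evaluate the set-theoretic formula $b(z)=\langle k,x_1,\dots,x_m\rangle$ in $(P,\in')$, we get a definition of
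\[
K'_k=\{(j(z),j(x_1),\dots,j(x_m)) : b(z)=\langle k,x_1,\dots,x_m\rangle\}.
\]
Every $b(z)$ is a tuple of one of the four kinds, and it determines $z$. Therefore
\[
w=j(z)\iff\bigvee_{k\le3}\exists\vec p\;\bigl(K_k(z,\vec p\,)\land K'_k(w,\vec p\,)\bigr).
\]
Thus $j$ is definable, and so is membership, since $x\in y\iff j(x)\in' j(y)$.
\end{proof}

\begin{definition}
The theory $T_1$ is $\ZFi$ with a new binary predicate $R$ and the axiom $\forall x,y\,(R(x,y)\leftrightarrow x\in^\sharp y)$. The theory $T_0$ consists of the theorems of $T_1$ in which $\in$ does not occur.
\end{definition}

By construction $T_1$ is a definitional extension of $\ZFi$, and by Lemma~\ref{adequate} it is a definitional extension of $T_0$.

\begin{corollary}\label{equivalence}
The theory $T_0$ is definitionally equivalent to $\ZFi$.
\end{corollary}

\section{Constructing the computable models}\label{models}

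\begin{lemma}\label{copy}
If $G=(\N,E)$ is an $A'$-computable graph, then $G^*$ has an $A$-computable copy.
\end{lemma}

\begin{proof}
Let $E_0,E_1,\dots$ be uniformly $A$-computable relations converging to $E$. For $x,y\in\N$ define an injection $h_{xy}\colon\N\to\N$ by recursion. Among the numbers different from $h_{xy}(0),\dots,h_{xy}(u-1)$, let $h_{xy}(u)$ be
\[
\text{the least if $E_u(x,y)$ fails,}\qquad\text{the second least if $E_u(x,y)$ holds.}
\]
If $E(x,y)$ fails, then from some step on we always take the least unused number, so $h_{xy}$ is onto. If $E(x,y)$ holds, then from some step on we always skip the same number $m_{xy}$ and take the least unused number other than it. In that case the range of $h_{xy}$ is $\N\setminus\{m_{xy}\}$.

Rename each decoy $\langle3,x,y,u\rangle$ as $[x,y,h_{xy}(u)]$ and each link $\langle2,x,y\rangle$ as $[x,y,m_{xy}]$. By the previous paragraph, every triple $[x,y,n]$ of natural numbers is used exactly once. So the vertices of the renamed graph are all $\dot x$, all $\bar x$ and all $[x,y,n]$, and its arrows are
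\[
\dot x\to\dot x,\qquad \bar x\to\dot x,\qquad \dot x\to[x,y,n]\to\dot y,\qquad \bar u\to[x,y,h_{xy}(u)].
\]
This graph is $A$-computable, because $h_{xy}(u)$ is an $A$-computable function of $x,y,u$.
\end{proof}

\begin{theorem}\label{main}
If $T$ is a consistent c.e.\ extension of $T_0$, then $T$ has a computable model.
\end{theorem}

\begin{proof}
The c.e.\ theory $T\cup T_1$ is consistent. Otherwise $T_1$ would refute a finite conjunction of axioms of $T$, and the negation of that conjunction would belong to $T_0$. By Lemma~\ref{completeness}, $T\cup T_1$ has a $0'$-computable model $(\N,\in^M,R^M)$. The reduct $(\N,R^M)$ is a model of $T$. By \eqref{iso} it is isomorphic to $(\N,\in^M)^*$, which has a computable copy by Lemma~\ref{copy}.
\end{proof}

\section{The original ternary predicate}\label{ternary}

Here we prove the same statement for the particular theory used in \cite{Pak22}. Nothing else in the paper depends on this section. We keep Pakhomov's idea of reusing wrongly guessed elements and, like Maia \cite{Mai26}, start from an arbitrary $0'$-computable model. The simplification is that the partial isomorphism is recomputed from scratch at each stage, so no record of earlier attempts is kept.

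We recall the predicate. A \emph{pattern} over a finite set $A$ assigns truth values to the triples from $A\cup\{*\}$ in which the new symbol $*$ occurs, subject to one condition: $(x,y,*)$ is true whenever $x,y\in A$ and $x\in y$. A set $v\notin A$ is \emph{neutral} over $A$ if no membership holds, in either direction, between $v$ and an element of $A\cup\{v\}$. The predicate $S$ is defined by recursion along the cumulative hierarchy. At a successor step, for each finite subset $A$ of the part already treated and each pattern over $A$, a separate new set $v$ that is neutral over $A$ is reserved. On $A\cup\{v\}$ the predicate follows the pattern, with $v$ in place of $*$. All other new triples are put into $S$.

A triple is left out of $S$ only when a pattern demands it, and every finite set lies in some level of the hierarchy. Hence in every model of $\ZFi$:
\begin{enumerate}[label=(\textit{S}\arabic*)]
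\item\label{s1} if $x\in y$, then $S(x,y,z)$ for all $z$;
\item\label{s2} every pattern over a finite $A$ is realized by some $v$ neutral over $A$.
\end{enumerate}
In particular $x\in y$ is equivalent to $\forall z\,S(x,y,z)$. So the theory $T_0^S$, consisting of the sentences about $S$ that $\ZFi$ proves, is definitionally equivalent to $\ZFi$.

\begin{theorem}\label{original}
If $T$ is a consistent c.e.\ extension of $T_0^S$, then $T$ has a computable model.
\end{theorem}

\begin{proof}
As in Theorem~\ref{main}, Lemma~\ref{completeness} gives a $0'$-computable model $M=(\N,\in,S)$ of $T$ that satisfies \ref{s1} and \ref{s2}. Let $M_s=(\N,\in_s,S_s)$ be uniformly computable structures converging to $M$. Adding to $S_s$ all $(x,y,z)$ with $x\in_s y$ does not change the limit, so we may assume that each $M_s$ satisfies \ref{s1}.

We define a computable relation $Q$ with $(\N,Q)\cong(\N,S)$, deciding at stage $s$ the triples whose largest entry is $s$. Call a finite partial injection $p$ from $\N$ to $\N$ \emph{good} if
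\begin{enumerate}[label=(\alph*)]
\item $Q(i,j,k)\iff S(p(i),p(j),p(k))$, for all $i,j,k\in\dom p$;
\item $Q(i,j,k)$ holds for all $k$ whenever $p(i)\in p(j)$.
\end{enumerate}
Call $p$ \emph{$s$-good} if its domain lies below $s$ and it satisfies (a) and (b) with $M_s$ in place of $M$ and with $k<s$. This can be checked at the start of stage $s$. Whatever $Q$ turns out to be, for each fixed $p$ we have:
\begin{equation}\label{limit}
\text{for all large $s$, the map $p$ is $s$-good iff it is good.}
\end{equation}

At stage $s$ put $p^s_0=\emptyset$ and compute
\[
p^s_{2n+1}=p^s_{2n}\cup\{(n,k)\},\qquad p^s_{2n+2}=p^s_{2n+1}\cup\{(k,n)\},
\]
each time using the least $k<s$ for which the result is $s$-good (the pair may already be present). Stop when there is no such $k$, which happens at the latest for $n=s$. Let $p'$ be the last map obtained, let $a$ be the least number outside its range, and put $q_s=p'\cup\{(s,a)\}$. Decide the new triples within $\dom q_s$ so that $q_s$ satisfies (a) for $M_s$. Put all other new triples into $Q$.

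Then $q_s$ also satisfies (b) for $M_s$ and all $k\le s$. Indeed, let $q_s(i)\in_s q_s(j)$. If $k\in\dom q_s$, use (a) and \ref{s1}. If not, then $Q(i,j,k)$ holds by default when $s\in\{i,j\}$, and by the $s$-goodness of $p'$ otherwise. Consequently,
\begin{equation}\label{persist}
\text{if $r\subseteq q_s$ and $M_s$ agrees with $M_{s+1}$ on $\ran r$, then $r$ is $(s+1)$-good.}
\end{equation}

We show by induction on $m$ that $p^s_m$ is defined and constant for large $s$. Suppose that $p^s_m=p$ for large $s$; then $p$ is good by \eqref{limit}. It suffices to show that some $k$ gives a good map at the next step, since by \eqref{limit} the least such $k$ is then chosen at all large stages. This is trivial if $p$ already contains a pair of the required form, so assume that it does not.

Let $m=2n$. Transfer $Q$ from $\dom p\cup\{n\}$ to $\ran p\cup\{*\}$ along $p\cup\{(n,*)\}$. By (b) this gives a pattern over $\ran p$. If $v$ is a neutral element realizing it, then $p\cup\{(n,v)\}$ is good.

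Let $m=2n+1$. Consider only stages $s$ from which on $p^s_m=p$ and $M_s$ agrees with $M$ on $\ran p\cup\{n\}$. At each of them $q_s$ contains $p$ and a pair $(k_s,n)$: either the search for $p^s_{m+1}$ succeeds, or $p'=p$ and $a=n$. By \eqref{persist} the map $p\cup\{(k_s,n)\}$ is $(s+1)$-good, so $k_{s+1}\le k_s$. Hence $k_s$ settles on some $k$, and $p\cup\{(k,n)\}$ is good by \eqref{limit}.

The maps $\lim_s p^s_m$ are good and form a chain. Their union is total and onto, so it is an isomorphism from $(\N,Q)$ to $(\N,S)$.
\end{proof}

\section{Conclusions}\label{conclusions}

For an extension $U$ of $\ZFi$ and an adequate formula $E$, let $U_E$ consist of the sentences about $R$ that become theorems of $U$ when $R$ is read as $E$. As in Corollary~\ref{equivalence}, $U_E$ is definitionally equivalent to $U$. If $U$ is consistent and c.e., then $U_{\in^\sharp}$ is a consistent c.e.\ extension of $T_0$. Thus Theorem~\ref{main} gives both of Pakhomov's applications.

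\begin{corollary}
If $\ZF$ is consistent, then it is definitionally equivalent to a theory of one binary predicate with a computable model.
\end{corollary}

\begin{corollary}
$\PA$ is definitionally equivalent to a theory of one binary predicate all of whose consistent c.e.\ extensions have computable models. Some of these models correspond to non-standard models of $\PA$.
\end{corollary}

\begin{proof}
Take $(\ZFf)_{\in^\sharp}$. For the second claim, extend it by the translation of $\lnot\mathsf{Con}(\PA)$.
\end{proof}

Since $E^\sharp$ is again binary, the construction can be iterated as it stands. This gives Maia's answer \cite{Mai26} to the first question of \cite{Pak22}, with a binary predicate where he uses one of arity $n+3$.

\begin{corollary}
For each $n$, the theory $\PA$ with all true $\Pi_n$-sentences is definitionally equivalent to a theory of one binary predicate that has a computable model corresponding to a non-standard model of arithmetic.
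\end{corollary}

\begin{proof}
Let $U\supseteq\ZFf$ be the set-theoretic translation of this theory; it is c.e.\ in $0^{(n)}$. Arithmetical truth is not arithmetical, so $U$ fails to prove the translation $\varphi$ of some true sentence. By Lemma~\ref{completeness}, $U+\lnot\varphi$ has a $0^{(n+1)}$-computable model $M$, and the corresponding model of arithmetic is non-standard.

Let $E_0$ be $\in$ and let $E_{k+1}=E_k^\sharp$. All these formulas are adequate by Lemma~\ref{adequate}. By \eqref{iso}, Lemma~\ref{copy} and induction on $k\le n+1$, the graph $(M,E_k^M)$ has a $0^{(n+1-k)}$-computable copy. So $U_{E_{n+1}}$ is as required.
\end{proof}

The proof of Theorem~\ref{main} uses little of set theory beyond the coding of tuples and finite sequences. Theories with such coding are called sequential (see \cite{FV14}), and the example of Lutz and Walsh \cite{LW23} shows that some assumption on the theory is necessary. The proof also uses the finiteness of the signature, which suggests the following question.

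\begin{question}
Is every consistent c.e.\ sequential theory in an infinite computable signature definitionally equivalent to a theory with a computable model?
\end{question}

\end{document}
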